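\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\cc}{\mathfrak c}
\newcommand{\B}{\mathfrak B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\title{Lie algebra norms of maximal volume and Bruhat--Tits buildings}
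\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an adjoint semisimple group over a Henselian discretely valued field with perfect residue field of characteristic $p$. We prove that the Moy--Prasad filtrations of its Lie algebra are exactly the norms of maximal volume among those compatible with the bracket. Wild ramification is allowed, and the only restriction concerns the root systems $B_n$, $BC_n$ and $G_2$ for $p=2$. This gives models by lattice functions for the buildings of type $E_7$ and $E_8$ in every residue characteristic. For tame groups we also recover the parahoric group schemes from these models.
\end{abstract}

\section{Introduction}

The Bruhat--Tits building of a classical group has a concrete model. Its points are norms, or equivalently lattice functions, on the natural module, subject to a duality condition \cite{GI,BT3,BT4}. Gan and Yu \cite{GY1,GY2} found such models for the types $G_2$, $F_4$ and $E_6$ by means of octonion and Jordan algebras, and they described the apartments, facets and group schemes in these terms. To our knowledge the types $E_7$ and $E_8$ have remained without such a model. We obtain one here as a special case of a description valid for almost all semisimple groups.

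Our starting point is the work of Skodlerack \cite{Sk}, which continues \cite{BL,BS}. For unitary groups in odd residue characteristic he shows that, with one exception, a point of the building can be read off from its Lie algebra filtration. Together with the affine structure on lattice functions, this makes the embeddings of buildings of centralizers rigid. We take up the idea of letting the filtration stand for the point, and we answer the converse question: which filtrations of the Lie algebra come from points?

Let $K$ be a Henselian discretely valued field with perfect residue field of characteristic $p$, and let $G$ be an adjoint semisimple $K$-group with Lie algebra $\g$. An additive norm $\alpha$ on $\g$ is a \emph{Lie norm} if
\[\alpha([X,Y])\geq\alpha(X)+\alpha(Y),\qquad X,Y\in\g.\]
Its \emph{volume} is the value of the induced norm on a fixed generator of $\det\g$. The Moy--Prasad filtration of a point $x$ of the building $\B(G,K)$ is the family of balls of a Lie norm $\alpha_x$. Let $\Phi$ be the relative root system of $G$ over the maximal tamely ramified extension of $K$.

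\begin{theorem}\label{main}
If $p=2$, assume that $\Phi$ has no component of type $B_n$, $BC_n$ $(n\geq1)$ or $G_2$. Then the volume attains a maximum on the set of Lie norms on $\g$, and $x\mapsto\alpha_x$ is an affine $G(K)$-equivariant bijection from $\B(G,K)$ onto the set of Lie norms of maximal volume.
\end{theorem}

The theorem covers all adjoint groups if $p\neq2$. For $p=2$ it covers, among others, all forms of $F_4$, $E_6$, $E_7$ and $E_8$. It has the following consequences.
\begin{enumerate}
\item[(a)] For $G$ of type $E_8$ and every $p$, the building is the set of self-dual lattice functions $\Lambda$ in $\g$ with $[\Lambda(r),\Lambda(s)]\subseteq\Lambda(r+s)$. Its parahoric group schemes are automorphism schemes of such lattice functions.
\item[(b)] For split $G$, the lattices closed under the bracket which have the volume of a Chevalley lattice form a single $G(K)$-orbit.
\end{enumerate}
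For $p=2$ the theorem is false for the split groups of type $B_n$ and $G_2$. We do not decide the remaining excluded cases, such as wildly ramified odd unitary groups.

The closest earlier results concern the lattices in (b). Lusztig described the affine Grassmannian over $\mathbb C$ by self-dual Lie lattices \cite[\S11]{L1}, and used the same model over Witt vectors when the Killing form is non-degenerate modulo $p$ \cite[\S5]{L2}. Vasiu \cite{V} proved that a Lie algebra with perfect Killing form comes from an adjoint group scheme. These results treat hyperspecial points, and for $E_8$ they require $p>5$ or $p=0$. Whole buildings have been described by compatible norms on all representations at once \cite{C,Z} and inside Berkovich analytic groups \cite{RTW}. Theorem \ref{main} uses one norm on one vector space, and it makes no use of the Killing form. Its Archimedean counterpart is the construction of compact real forms by minimizing the length of the bracket, suggested by \'E. Cartan and carried out by Richardson \cite{Ri}.

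For the proof we join a Moy--Prasad norm to a given Lie norm by a segment. The direction of the segment is a filtration of a graded Lie algebra over the residue field. We classify the possible directions, first those stable under a torus and then, with Kempf's theorem, all of them. Each turns out to be tangent to the building, so the segment can never leave it.

After fixing notation in \S2 we recall norms in \S3 and Moy--Prasad filtrations in \S4. The graded Lie algebra is computed in \S5. We study its torus-stable filtrations in \S6, its automorphisms in \S7 and its general filtrations in \S8. Theorem \ref{main} is proved in \S9. Apartments and self-duality are the subject of \S10, and group schemes that of \S11. The appendix contains the counterexamples for $p=2$.

\section{Notation}

We write $\nu$ for the valuation of $K$, with $\nu(K^\times)=\Z$, and for its extensions to algebraic extensions. The valuation ring is $o$, a uniformizer is $\varpi$ and the residue field is $k$. The case $p=0$ is allowed. We assume $G\neq1$.

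The group $G$ is quasi-split over the maximal unramified extension $K^{\ur}$. Let $L$ be its splitting field over $K^{\ur}$ and $K'$ the maximal tamely ramified subextension of $L|K^{\ur}$. Then $K'|K$ is Galois and $\Gamma:=\Gal(L|K')$ is a $p$-group, trivial if $p=0$. The relative root system of $G$ over $K'$ is $\Phi$. We put $Q:=\Z\Phi$.

\begin{assumption}\label{H}
If $p=2$, then $\Phi$ has no component of type $B_n$, $BC_n$ $(n\geq1)$ or $G_2$. Here $B_1=A_1$ and $B_2=C_2$.
\end{assumption}

This is in force everywhere except in the appendix. It implies that $\Phi$ is reduced, since a group of odd order cannot flip a diagram of type $A_{2n}$.

We use \cite{BT2,KP} as references for Bruhat--Tits theory. Buildings are complete CAT(0) spaces, and we need unramified and tame descent in the following form.

\begin{theorem}[\cite{BT2,Ro,P}]\label{tame}
The extended building of a connected reductive group over $K$ is the set of $\Gal(K'|K)$-fixed points in its extended building over $K'$.
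\end{theorem}

\section{Norms and lattice functions}

Let $V$ be a finite-dimensional $K$-vector space.

\begin{definition}
A \emph{norm} on $V$ is a map $\alpha:V\to\R\cup\{\infty\}$ for which there is a basis $(v_i)$, called a \emph{splitting basis}, with $\alpha(v_i)\in\R$ and
\[\alpha\Big(\sum c_iv_i\Big)=\min_i\big(\nu(c_i)+\alpha(v_i)\big).\]
Its \emph{lattice function} is $\Lambda_\alpha(r):=\{v\mid\alpha(v)\geq r\}$, and $\Lambda_\alpha(r+):=\{v\mid\alpha(v)>r\}$. A decomposition $V=\bigoplus V_j$ \emph{splits} $\alpha$ if some splitting basis lies in $\bigcup V_j$.
\end{definition}

The norms form the extended building of $\GL(V)$, with the action $(g\alpha)(v)=\alpha(g^{-1}v)$. Two norms $\alpha,\beta$ have a common splitting basis $(v_i)$ \cite[1.26]{BT3}. The segment between them is obtained by interpolating the values at the $v_i$ linearly, and $d(\alpha,\beta)^2=\sum(\alpha(v_i)-\beta(v_i))^2$.

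Fix a generator $\omega$ of $\det V$. If $(v_i)$ splits $\alpha$ and $v_1\wedge\dots\wedge v_n=c\,\omega$, then
\[\vol\alpha:=\sum_i\alpha(v_i)-\nu(c)\]
is independent of $(v_i)$. Larger lattices have larger volume.

The \emph{base change} of $\alpha$ to an extension of $K$ has the same splitting basis and the same values on it, hence the same volume. By Theorem \ref{tame} for $\GL(V)$, the Galois-invariant norms on $V\otimes K'$ are exactly the base changes of norms on $V$.

\begin{definition}
Multiplication by $\varpi$ identifies $\Lambda_\alpha(r)/\Lambda_\alpha(r+)$ with $\Lambda_\alpha(r+1)/\Lambda_\alpha((r+1)+)$. We denote this $k$-space by $\m_\alpha(c)$, where $c=r+\Z$. The \emph{residual space} of $\alpha$ is the graded space
\[\m_\alpha:=\bigoplus_{c\in\R/\Z}\m_\alpha(c).\]
A vector $v\neq0$ has a leading term $\bar v\in\m_\alpha$ of degree $\alpha(v)+\Z$.

A \emph{filtration} of $\m_\alpha$ is a map $w:\m_\alpha\to\R\cup\{\infty\}$ for which there is a homogeneous basis $(e_i)$ with $w(e_i)\in\R$ and $w(\sum c_ie_i)=\min\{w(e_i)\mid c_i\neq0\}$. Its \emph{steps} are the graded subspaces $\{w\geq r\}$. Its \emph{total weight} is $\sum w(e_i)$.
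\end{definition}

Let $(v_i)$ split $\alpha$. Then $(\bar v_i)$ is a homogeneous basis of $\m_\alpha$. Real numbers $w_i$ define a \emph{ray} $(\alpha_t)_{t\geq0}$, where $\alpha_t$ is split by $(v_i)$ and $\alpha_t(v_i)=\alpha(v_i)+tw_i$. The \emph{direction} of the ray is the filtration given by the basis $(\bar v_i)$ and the values $w_i$. Its total weight is $\vol\alpha_1-\vol\alpha$.

\begin{lemma}\label{germ}
Two rays starting at $\alpha$ with the same direction agree for small $t$.
\end{lemma}

\begin{proof}
Let the rays $\alpha_t,\alpha'_t$ be given by $(v_i,w_i)$ and $(v'_j,w'_j)$, and write $v'_j=\sum_im_{ij}v_i$. Then $\nu(m_{ij})+\alpha(v_i)\geq\alpha(v'_j)$, with equality exactly if $\bar v_i$ occurs in $\bar v'_j$. In the case of equality we have $w_i\geq w'_j$, because the directions agree. So for small $t$ we get $\alpha_t(v'_j)\geq\alpha'_t(v'_j)$ for all $j$, which means $\alpha_t\geq\alpha'_t$. The reverse inequality follows by symmetry.
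\end{proof}

Now let $V$ be a Lie algebra, and write $[v_i,v_j]=\sum_lc_{ij}^lv_l$ for a splitting basis of $\alpha$. Then $\alpha$ is a Lie norm if and only if
\begin{equation}\label{lie}
\nu(c_{ij}^l)+\alpha(v_l)\geq\alpha(v_i)+\alpha(v_j)\quad\text{for all }i,j,l.
\end{equation}
In particular the property is preserved by base change. For a Lie norm, $\m_\alpha$ is a graded Lie algebra. We call $w$ a \emph{Lie filtration} if $w([X,Y])\geq w(X)+w(Y)$ for all $X,Y\in\m_\alpha$.

\begin{lemma}\label{dir}
If the norms $\alpha=\alpha_0$ and $\alpha_1$ on a ray are Lie norms, then its direction is a Lie filtration.
\end{lemma}

\begin{proof}
If $\bar v_l$ occurs in $[\bar v_i,\bar v_j]$, then (\ref{lie}) is an equality for $\alpha$. Subtracting it from (\ref{lie}) for $\alpha_1$ gives $w_l\geq w_i+w_j$.
\end{proof}

\section{The Moy--Prasad filtrations}\label{secMP}

In this section we only use that $\Phi$ is reduced. Let $S$ be a maximal $K'$-split torus of $G$. Its centralizer $T$ is a maximal torus, with root system $\Psi$ over $L$. The fibres of the restriction map $\Psi\to\Phi$ are the $\Gamma$-orbits, and $X^*(S)=Q$ because $G$ is adjoint.

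Let $\g_\Z$ be the adjoint Chevalley Lie ring of $\Psi$. It has a basis $\mathcal E$ consisting of the fundamental coweights and of root vectors $X_\psi$, such that $[X_\psi,X_{-\psi}]=\psi^\vee$ and $X_\psi\mapsto-X_{-\psi}$ extends to an automorphism. Since $\Phi$ is reduced, a Chevalley--Steinberg system \cite[4.1.3]{BT2} gives an identification $\g\otimes L=\g_\Z\otimes L$ under which $\Gamma$ permutes $\mathcal E$. It also identifies the apartment of $S$ with $\Hom(Q,\R)$.

For $x$ in this apartment consider the norm on $\g\otimes L$ which is split by $\mathcal E$, vanishes at the fundamental coweights and takes the value $\psi(x)$ at $X_\psi$. Its restriction $\alpha'_x$ to $\g\otimes K'$ is the norm of the Moy--Prasad filtration at $x$; see \cite[\S3]{MP} and \cite[Ch.~13]{KP}. The torus $T$ is induced, so the various conventions for its filtration agree. The map $x\mapsto\alpha'_x$ extends to $\B(G,K')$, equivariantly for $G(K')$ and $\Gal(K'|K)$. For $x\in\B(G,K)$ the norm $\alpha'_x$ is therefore the base change of a norm $\alpha_x$ on $\g$. The lattice function $\Lambda_x$ of $\alpha_x$ is the Moy--Prasad filtration of $\g$.

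Let $S_0$ be a maximal $K$-split torus, with weight decomposition $\g=\bigoplus\g_a$. If this decomposition splits a norm $\alpha$ and $\lambda\in X_*(S_0)\otimes\R$, we write $\alpha+\lambda$ for the norm obtained by adding $a(\lambda)$ on each $\g_a$. We metrize $\B(G,K)$ by $|\lambda|^2=\sum_a\dim(\g_a)\,a(\lambda)^2$.

\begin{proposition}\label{MPprop}
Every $\alpha_x$ is a Lie norm. The map $x\mapsto\alpha_x$ is equivariant, affine and isometric, and its image is closed. The number $v:=\vol\alpha_x$ is independent of $x$.
\end{proposition}

\begin{proof}
The norm on $\g\otimes L$ satisfies (\ref{lie}), so its restrictions are Lie norms. The apartment of $S_0$ lies in the apartment of some $S\supseteq S_0$. Hence for $x$ in it the weight decomposition of $S_0$ splits $\alpha_x$, and
\begin{equation}\label{shift}
\alpha_{x+\lambda}=\alpha_x+\lambda.
\end{equation}
Any two points lie in an apartment, so the map is affine and isometric. The volume is constant because $\dim\g_a=\dim\g_{-a}$. The image is closed because the building is complete.
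\end{proof}

\section{The residual Lie algebra}

In \S\S5--8 we assume $K=K'$, after rescaling $\nu$. Thus $k$ is algebraically closed. We fix $x$ in the apartment of $S$ and write $\m$ for the residual Lie algebra of $\alpha_x$.

For $a\in\Phi$ let $X_a$ be the sum of the $X_\psi$ with $\psi$ restricting to $a$, and let $L_a$ be the fixed field of the stabilizer of one such $\psi$. Put $\cc:=\g_\Z^\Gamma\otimes k$. Let $R$ be the residual space of the norm $\nu$ on the $K$-vector space $L$. It is a commutative graded $k$-algebra in which each non-zero component is a line spanned by a unit.

\begin{lemma}\label{struct}
\begin{enumerate}
\item We have $\cc=\Hom(Q,k)\oplus\bigoplus_{a\in\Phi}kX_a$, with $[h,X_a]=h(a)X_a$ and $[X_a,X_{-a}]=a^\vee$. If $a+b\in\Phi$, then $[X_a,X_b]=\pm(r+1)X_{a+b}$, where $r$ is maximal with $b-ra\in\Phi$.
\item We have inclusions of Lie algebras $\cc\otimes1\subseteq\m\subseteq\cc\otimes R$. The algebra $\m$ is graded by $Q\times\R/\Z$, where $Y\otimes u$ has bidegree $(a,c+a(x))$ if $Y$ has weight $a$ and $u$ has degree $c$.
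\item For $a\in\Phi$ the weight space $\m_a$ is spanned by the $X_a\otimes\bar u$ with $u\in L_a^\times$. In particular $\dim\m_a=\dim\m_{-a}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The Lie algebra $\g_\Z^\Gamma\otimes\mathbb C$ is semisimple with root system $\Phi$. Two distinct roots in one $\Gamma$-orbit have neither sum nor difference in $\Psi$, since $2a$ and $0$ are not in $\Phi$. Hence $[X_a,X_{-a}]=\sum\psi^\vee=a^\vee$. Moreover $X_a\mapsto-X_{-a}$ extends to an automorphism. So the $X_a$ are the root vectors of a Chevalley basis, and \cite[25.2]{Hu} gives the structure constants.

2. and 3. The residual Lie algebra of $\g\otimes L$ is $\g_\Z\otimes R$, and it contains $\m$. The space $\g$ is the direct sum, over representatives $e$ of the $\Gamma$-orbits in $\mathcal E$, of the spaces
\[\Big\{\sum_{\sigma\in\Gamma/\Gamma_e}\sigma(u)\,\sigma(e)\ \Big|\ u\in L^{\Gamma_e}\Big\},\]
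and this decomposition splits $\alpha_x$. For $u\in L^\times$ the residue of $\sigma(u)/u$ defines a homomorphism $\Gamma\to k^\times$, which is trivial because $\Gamma$ is a $p$-group. So the displayed element has leading term $(\sum\sigma(e))\otimes\bar u$. Both assertions follow, since $\psi$ and $-\psi$ have the same stabilizer.
\end{proof}

We call a non-zero bihomogeneous element of $\m$ \emph{pure}. It has the form $Y\otimes u$ with $u$ a unit. Thus the bracket of pure elements $Y\otimes u$ and $Y'\otimes u'$ is pure whenever $[Y,Y']\neq0$. For $a\in\Phi$ the space $\m_a$ is the direct sum of its pure lines, and $\ad(Y\otimes u)$ is injective on $\m_a$ if $[Y,X_a]\neq0$.

A root is \emph{short} if it has minimal length in its component, and \emph{long} otherwise. We give short roots the square length $2$. They form a simply laced root system which generates $Q$. Hence $Q$ is an even lattice, and its vectors of square length $2$ are the short roots. Every root is primitive in $Q$.

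\begin{lemma}\label{roots}
\begin{enumerate}
\item If $a$, $b$ and $a+b$ are short roots, then $[X_a,X_b]\neq0$ in $\cc$.
\item Let $b$ be long. There is a short root $\delta$ with $b+\delta\in\Phi$. For every such $\delta$ the root $b+\delta$ is short and $[X_b,X_\delta]\neq0$.
\item If $p=2$, every short root is a sum of two short roots.
\item No coroot vanishes in $\Hom(Q,k)$.
\item Let $\lambda$ be an odd map from $\Phi$ to an abelian group, with $\lambda(a+b)=\lambda(a)+\lambda(b)$ whenever $a+b\in\Phi$ and $[X_a,X_b]\neq0$. Then $\lambda$ extends to a homomorphism on $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The structure constant is $\pm1$, except in type $G_2$, where it is $\pm2$ and $p\neq2$.

2. The short roots span $Q$, so some short $\delta$ has $(b,\delta)<0$. For reasons of length, this inequality is necessary for $b+\delta\in\Phi$. It implies $\langle\delta,b^\vee\rangle=-1$, so $b+\delta=s_b(\delta)$ is a short root. As $b-\delta$ is not a root, the structure constant is $\pm1$.

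3. By Assumption \ref{H} the short roots of each component form an irreducible simply laced system of rank at least two.

4. For $p\neq2$ use $\langle a,a^\vee\rangle=2$. For $p=2$, parts 2 and 3 provide a root $\delta$ with $\langle\delta,a^\vee\rangle=\pm1$.

5. By part 1 and induction on the height in the system of short roots, $\lambda$ agrees on the short roots with a homomorphism on $Q$. By part 2 it agrees with it on the long roots too.
\end{proof}

\section{Filtrations stable under the torus}

The torus $S_k$ with character group $Q$ acts faithfully on $\m$. For $\lambda\in\Hom(Q,\R)$ let $w_\lambda$ be the filtration which is split by $\m=\m_0\oplus\bigoplus_a\m_a$ and has the value $a(\lambda)$ on $\m_a\setminus\{0\}$, for $a\in\Phi\cup\{0\}$. By (\ref{shift}) it is the direction of the ray $t\mapsto\alpha_{x+t\lambda}$.

\begin{proposition}\label{toral}
Let $w$ be a Lie filtration of $\m$ of non-negative total weight whose steps are $S_k$-stable. Then $w=w_\lambda$ for some $\lambda\in\Hom(Q,\R)$.
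\end{proposition}

\begin{proof}
The steps are bigraded, so $w$ is given by a basis of pure elements. Let $\mathcal Y_a$ be the part of this basis in $\m_a$.

Let $h=h_0\otimes u\in\m_0$ be pure, and choose $a\in\Phi$ with $h_0(a)\neq0$. Then $\ad h$ permutes the pure lines of $\m_a$. Summing $w([h,Y])\geq w(h)+w(Y)$ over $Y\in\mathcal Y_a$ gives
\begin{equation}\label{in1}
w(h)\leq0.
\end{equation}
For $a\in\Phi$, $Y\in\mathcal Y_a$ and $Y'\in\mathcal Y_{-a}$, the bracket $[Y,Y']$ is a pure element of $\m_0$ by Lemma \ref{roots}.4. Hence
\begin{equation}\label{in2}
w(Y)+w(Y')\leq0.
\end{equation}
The sets $\mathcal Y_a$ and $\mathcal Y_{-a}$ have the same size, so the total weight is a linear combination, with positive coefficients, of the numbers $w(h)$, $h\in\mathcal Y_0$, and of all left hand sides of (\ref{in2}). As it is non-negative, all these numbers vanish.

Thus $w$ is zero on $\mathcal Y_0$ and has a constant value $\lambda(a)$ on $\mathcal Y_a$, with $\lambda(-a)=-\lambda(a)$. If $a+b\in\Phi$ and $[X_a,X_b]\neq0$, then $\lambda(a+b)\geq\lambda(a)+\lambda(b)$. The same inequality holds for $-a$ and $-b$, which forces equality. Lemma \ref{roots}.5 finishes the proof.
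\end{proof}

\section{Derivations and automorphisms}

The automorphisms and derivations of Chevalley algebras were studied by Steinberg \cite{St} and Hogeweij \cite{Ho}. For wildly ramified $G$ the algebra $\m$ is not of this kind, so we argue directly.

\begin{lemma}\label{der}
Let $D$ be a derivation of $\m$ of weight $\gamma\in Q\setminus\{0\}$ and degree $0$. Then $D=\ad Y$ for some $Y\in\m_\gamma$ of degree $0$.
\end{lemma}

\begin{proof}
\emph{Case 1: $\gamma\notin pQ$.} Choose $h\in\Hom(Q,k)$ with $h(\gamma)=1$. For $X\in\m_\beta$, applying $D$ to $[h,X]=h(\beta)X$ gives
\[[Dh,X]+h(\beta+\gamma)DX=h(\beta)DX.\]
Hence $D=-\ad(Dh)$.

\emph{Case 2: $\gamma=p\epsilon$ with $p>0$ and $\epsilon\in Q$.} We show $D=0$. No root lies in $pQ$. So $D\m_0=0$, and if $D\m_\beta\neq0$ for a root $\beta$, then $\beta':=\beta+\gamma$ is a root in the same component.

We claim that if one of $\beta,\beta'$ is short, then $p=2$ and $\beta'=-\beta$. Indeed
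\[p\sqrt2\leq|\gamma|\leq\sqrt2+\sqrt6<3\sqrt2,\]
so $p=2$. The component is then not of type $G_2$, so $|\gamma|\leq\sqrt2+2$. This gives $|\epsilon|^2<4$, hence $|\epsilon|^2=2$. Now $|\beta'|^2-|\beta|^2=4(\beta,\epsilon)+8$ is divisible by $4$, so both roots are short. Finally $|\gamma|=2\sqrt2=|\beta|+|\beta'|$ forces $\beta'=-\beta$.

Suppose that $\beta$ is short and $D\m_\beta\neq0$. Then $p=2$ and $\gamma=-2\beta$. Write $\beta=\delta+\delta'$ with short roots $\delta,\delta'$. By the claim $D$ kills $\m_\delta$ and $\m_{\delta'}$. By Lemma \ref{roots}.1 the maps $\ad X_{\delta'}:\m_\delta\to\m_\beta$ and $\ad X_{-\delta'}:\m_\beta\to\m_\delta$ are injective, so $\m_\beta=[X_{\delta'},\m_\delta]$. Hence $D\m_\beta=0$, a contradiction. Thus $D$ kills all short root spaces.

Suppose that $\beta$ is long and $DX\neq0$ for some $X\in\m_\beta$. Then $\beta'$ is long. Choose a short $\delta$ with $\beta'+\delta\in\Phi$. By Lemma \ref{roots}.2 we have $[DX,X_\delta]\neq0$, and $[X,X_\delta]$ is zero or lies in a short root space. But then $[DX,X_\delta]=D[X,X_\delta]-[X,DX_\delta]=0$, a contradiction.
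\end{proof}

Let $H$ be the reductive group of degree-preserving linear automorphisms of $\m$ of determinant one. It contains $S_k$. A cocharacter $\chi$ of $H$ defines a filtration $w_\chi$ of total weight zero, whose value on an eigenvector is its $\chi$-weight. Let $A$ be the reduced identity component of the group of Lie algebra automorphisms in $H$.

Let $\mathcal G$ be the parahoric group scheme of $x$. Its special fibre $\mathcal G_k$ is smooth and connected, with maximal torus $S_k$. The reductive quotient of $\mathcal G_k$ has the root system
\[\Phi_x=\{a\in\Phi\mid a(x)\in\nu(L_a^\times)\}\]
by \cite[4.6.12]{BT2}. By Lemma \ref{struct} these are the roots $a$ for which $\m_a$ has a non-zero part of degree $0$, and this part is a line.

\begin{proposition}\label{aut}
The torus $S_k$ is a maximal torus of $A$, and every element of $A(k)$ is induced by an element of $\mathcal G(o)$.
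\end{proposition}

\begin{proof}
\emph{Step 1: the centralizer $C$ of $S_k$ in $A$ equals $S_k$.} The group $C$ is smooth and connected, and it preserves each pure line in each root space. If $g\in C(k)$ is trivial on all these lines, then for $h\in\m_0$ the element $gh-h\in\m_0$ commutes with all $X_a$, so it vanishes. Thus $C(k)$ embeds in a torus, and $C$ is a torus. For a cocharacter $\chi$ of $C$, Proposition \ref{toral} applies to $w_\chi$ and shows that $\chi$ is a cocharacter of $S_k$. Hence $C=S_k$.

\emph{Step 2: dimensions.} The weight zero part of $\Lie A$ is $\Lie C$. The other weight spaces are bounded by Lemma \ref{der}. Therefore
\[\dim A\leq\dim S_k+|\Phi_x|.\]
The group $\mathcal G(o)$ preserves all $\Lambda_x(r)$. Since $\mathcal G$ is smooth and $o$ is strictly Henselian, $\mathcal G$ acts on these lattices \cite[1.7]{BT2}. So $\mathcal G_k$ acts on $\m$ by graded Lie algebra automorphisms. The determinant is trivial on $S_k$, hence on $\mathcal G_k$, and we get a homomorphism $\mathcal G_k\to A$.

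The reduced identity component of its kernel is normal and meets $S_k$ trivially, so it is unipotent. The image therefore has dimension at least $\dim S_k+|\Phi_x|$, and it equals $A$. Finally $\mathcal G(o)\to\mathcal G(k)$ is surjective by smoothness.
\end{proof}

\section{Rigidity of Lie filtrations}

We use two results of geometric invariant theory. For a cocharacter $\chi$ of a reductive group, $P_\chi$ denotes the associated parabolic subgroup and $U_\chi$ its unipotent radical.

\begin{theorem}\label{GIT}
Let a connected reductive group $H$ over an algebraically closed field act on an affine variety, and let $\mu$ be a point of the variety.
\begin{enumerate}
\item \textup{\cite[3.4, 3.5]{Ke}} If $H\mu$ is not closed, there is a cocharacter $\chi$ such that $\lim_{t\to0}\chi(t)\mu$ exists and lies outside $H\mu$, and such that $P_\chi$ contains every point of $H$ fixing $\mu$.
\item \textup{\cite[3.3]{BMRT}} If $\lim_{t\to0}\chi(t)\mu$ exists and lies in $H\mu$, then it lies in $U_\chi\mu$.
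\end{enumerate}
\end{theorem}

We apply this to the group $H$ of \S7, acting on the space of bilinear maps $\m\times\m\to\m$, and to the bracket $\mu$. On a basis of eigenvectors, $\chi(t)$ multiplies the structure constants by $t^{w_l-w_i-w_j}$. So the limit exists if and only if $w_\chi$ is a Lie filtration. The group $P_\chi$ is the stabilizer of the steps of $w_\chi$. Two cocharacters define the same filtration if and only if they are conjugate under $U_\chi$.

\begin{proposition}\label{rigid}
Every Lie filtration $w$ of $\m$ of non-negative total weight has the form $w_\lambda\circ g^{-1}$ with $g\in\mathcal G(o)$ and $\lambda\in\Hom(Q,\R)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the orbit $H\mu$ is closed.} Otherwise take $\chi$ as in Theorem \ref{GIT}.1. Then $S_k\subseteq P_\chi$, so $w_\chi=w_\lambda$ by Proposition \ref{toral}. Here $\lambda$ is integral, hence a cocharacter of $S_k$, and it fixes $\mu$. We have $\chi=u\lambda u^{-1}$ with $u\in U_\lambda$, and so
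\[\lim_{t\to0}\chi(t)\mu=\lim_{t\to0}u\,\big(\lambda(t)u^{-1}\lambda(t)^{-1}\big)\mu=u\mu\in H\mu.\]
This is a contradiction.

\emph{Step 2: $w$ has integral values and total weight zero.} Then $w=w_\chi$ for some $\chi$. By Step 1 and Theorem \ref{GIT}.2 the limit of $\chi(t)\mu$ is $u\mu$ with $u\in U_\chi$. The limit is fixed by $\chi$. So $u^{-1}\chi u$ is a cocharacter of $A$, and it still defines $w$. By Proposition \ref{aut} it is conjugate under $\mathcal G(o)$ to a cocharacter of $S_k$.

\emph{Step 3: $w$ has total weight zero.} Let $w$ be given by a homogeneous basis and values $w_i$. There is an integral vector $(w'_i)$ at which each of the finitely many linear forms
\[\textstyle\sum_iw_i,\qquad w_i-w_j,\qquad w_l-w_i-w_j\]
has the same sign, positive, negative or zero, as at $(w_i)$. With the same basis it defines a Lie filtration $w'$ of total weight zero which has the same set of steps as $w$. By Step 2 there is $g\in\mathcal G(o)$ such that the steps of $w\circ g$ are $S_k$-stable. Now apply Proposition \ref{toral}.

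\emph{Step 4: the total weight cannot be positive.} Otherwise $w':=w-c$ has total weight zero for some $c>0$, and $w'([X,Y])\geq w'(X)+w'(Y)+c$ for all $X,Y$. By Step 3 we have $w'=w_\lambda\circ g^{-1}$. The inequality then fails for $X=gh$ and $Y=gX_a$, where $h\in\Hom(Q,k)$ and $h(a)\neq0$.
\end{proof}

\section{The general case}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{MPprop} it is enough to show that every Lie norm $\beta$ with $\vol\beta\geq v$ is of the form $\alpha_y$.

\emph{Case 1: $K=K'$.} Join some Moy--Prasad norm to $\beta$ by a segment. The Moy--Prasad norms form a closed set, so there is a last one on the segment, say $\alpha_x$. We choose $S$ such that $x$ lies in its apartment.

Suppose that $\alpha_x\neq\beta$. Let $(\beta_t)$ be a ray with $\beta_0=\alpha_x$ and $\beta_1=\beta$. By Lemma \ref{dir} its direction $w$ is a Lie filtration, of total weight $\vol\beta-v\geq0$. Proposition \ref{rigid} gives $w=w_\lambda\circ g^{-1}$ with $g$ fixing $x$. This is also the direction of the ray $t\mapsto\alpha_{g(x+t\lambda)}$. By Lemma \ref{germ} we get $\beta_t=\alpha_{g(x+t\lambda)}$ for small $t>0$. This contradicts the choice of $x$.

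\emph{Case 2: $K$ is arbitrary.} The base change $\beta'$ of $\beta$ to $K'$ is a Lie norm of the same volume, and $v$ is the same over $K$ and $K'$. By Case 1 we have $\beta'=\alpha'_y$ for some $y\in\B(G,K')$. The norm $\beta'$ is Galois-invariant and it determines $y$, so $y$ is Galois-fixed. Theorem \ref{tame} gives $y\in\B(G,K)$, and restriction to $\g$ gives $\beta=\alpha_y$.
\end{proof}

\begin{corollary}\label{lattices}
Let $G$ be split. Every $o$-lattice $M\subset\g$ with $[M,M]\subseteq M$ has volume at most that of $\g_\Z\otimes o$. Equality holds if and only if $M$ is $G(K)$-conjugate to $\g_\Z\otimes o$.
\end{corollary}

\begin{proof}
Such lattices are the unit balls of the Lie norms with integral values. In the case of equality the norm is some $\alpha_x$, and after conjugation $x$ lies in the standard apartment. All roots are integral at $x$. Since $G$ is adjoint, $x$ is the image of the origin under an element of $T(K)$.
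\end{proof}

\section{Apartments and self-duality}

\begin{proposition}\label{apt}
Let $S_0$ be a maximal $K$-split torus. A point $x$ lies in the apartment of $S_0$ if and only if the weight decomposition of $S_0$ splits $\alpha_x$.
\end{proposition}

\begin{proof}
We have seen that the condition is necessary. Assume that it holds. For $\lambda\in X_*(S_0)$ the element $\lambda(\varpi)^{-1}$ maps $\alpha_x$ to $\alpha_x+\lambda$. By convexity, $\alpha_x+\lambda$ is a Moy--Prasad norm for all $\lambda\in X_*(S_0)\otimes\R$. These norms form a flat $F$ of dimension $\dim S_0$ in the building. By (\ref{shift}) it is at finite Hausdorff distance $\delta$ from the apartment. The two flats span a subspace isometric to $F\times[0,\delta]$ by \cite[II.2.12]{BH}. The building has dimension $\dim S_0$, so $\delta=0$.
\end{proof}

\begin{remark}
Suppose that $G$ splits over $K^{\ur}$, as all groups of type $E_7$ and $E_8$ do. In an apartment over $K^{\ur}$, the lattice $\Lambda_x(0)$ records which affine roots are non-negative at $x$. Hence $x$ lies in the closure of the facet of $y$ if and only if $\Lambda_y(0)\subseteq\Lambda_x(0)$.
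\end{remark}

Let $G$ be of type $E_8$, or of type $E_7$ with $p\neq2$. There is an invariant symmetric bilinear form $b$ with $b(X_\psi,X_{-\psi})=1$, which is unimodular on $\g_\Z$, respectively on $\g_\Z\otimes\Z[1/2]$. It is invariant under all automorphisms of the group, so it descends to $\g$. The \emph{dual} of a norm is
\[\alpha^\#(X):=\inf_{Y\neq0}\big(\nu(b(X,Y))-\alpha(Y)\big).\]

\begin{corollary}
For these groups $x\mapsto\alpha_x$ is a bijection from $\B(G,K)$ onto the set of self-dual Lie norms on $\g$.
\end{corollary}

\begin{proof}
If $(v_i)$ splits $\alpha$, then the dual basis splits $\alpha^\#$, with the values $-\alpha(v_i)$. So duality commutes with base change, and $\vol\alpha+\vol\alpha^\#$ is independent of $\alpha$. A Chevalley basis over $K^{\ur}$ shows that every $\alpha_x$ is self-dual. Hence all self-dual norms have volume $v$, and Theorem \ref{main} applies.
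\end{proof}

For $E_7$ and $p=2$ the model is Theorem \ref{main} itself.

\section{Group schemes}

In this section $G$ splits over a tamely ramified extension, so that $L=K'$ and $\Phi=\Psi$. Let $\mathbf G$ be the adjoint Chevalley group scheme of type $\Phi$.

\begin{lemma}\label{autZ}
The differential $\Aut(\mathbf G)\to\Aut(\g_\Z)$ is an isomorphism of group schemes over $\Z[1/2]$. It is an isomorphism over $\Z$ if $\Phi$ has no component of type $B_n$ or $G_2$.
\end{lemma}

\begin{proof}
The source is smooth, so by \cite[17.9.5]{EGA} it suffices to work over an algebraically closed field $\kappa$ whose characteristic satisfies Assumption \ref{H}. Put $\cc=\g_\Z\otimes\kappa$. This is the residual algebra at the origin for the split group over $\kappa((\varpi))$. By Lemma \ref{der} its derivations of non-zero weight are inner.

Let $D$ be a derivation of weight zero, and write $DX_a=\lambda(a)X_a$. For $h\in\Hom(Q,\kappa)$ we get $[Dh,X_a]=0$ for all $a$, so $Dh=0$. By Lemma \ref{roots}.4 the map $\lambda$ is odd. By Lemma \ref{roots}.5 it lies in $\Hom(Q,\kappa)$. Thus $D=\ad\lambda$.

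All derivations are therefore inner. Since $\Ad$ is a closed immersion, $\Aut(\cc)$ is smooth with identity component $\mathbf G_\kappa$. An automorphism $f$ of $\cc$ acts on this component by conjugation, and the resulting automorphism has differential $f$, because $\ad$ is injective. Conversely $\Ad(\varphi(g))=d\varphi\circ\Ad(g)\circ d\varphi^{-1}$ shows that $\varphi$ is determined by $d\varphi$. So our homomorphism of smooth groups is bijective, and it is an isomorphism on identity components.
\end{proof}

\begin{definition}
For an $o$-algebra $B$ let $\mathcal A_x(B)$ be the group of families $(g_r)_{r\in\R}$, with $g_r\in\GL(\Lambda_x(r)\otimes B)$, which commute with the maps induced by the inclusions, by $\varpi:\Lambda_x(r)\to\Lambda_x(r+1)$ and by the brackets $\Lambda_x(r)\otimes\Lambda_x(s)\to\Lambda_x(r+s)$.
\end{definition}

Every facet contains points $x$ for which $\alpha_x$ has rational values.

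\begin{theorem}
If $\alpha_x$ has rational values, then $\mathcal A_x$ is a smooth affine $o$-group scheme with generic fibre $\Aut(G)$. Its relative identity component is the parahoric group scheme of $x$. For $G$ of type $E_8$, the scheme $\mathcal A_x$ itself is the parahoric group scheme.
\end{theorem}

The proof realizes $\mathcal A_x$ as the fixed points in a Weil restriction. This device is familiar from \cite{BaS}. We use $\mu_n$ in place of a Galois group, so that $p$ may divide $n$.

\begin{proof}
The functor is a closed subscheme of a finite product of general linear groups. By Lemma \ref{autZ} its generic fibre is $\Aut(\g)=\Aut(G)$. For the other assertions we may assume $K=K^{\ur}$. Then $L=K(\varpi^{1/e})$ for some $e$.

Choose a multiple $n$ of $e$ such that $\alpha_x$ has values in $\frac1n\Z$. Put $o_n:=o[t]/(t^n-\varpi)$. Its fraction field contains $L$. The unit ball of the base change of $\alpha_x$ to this field is the Lie algebra
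\[M=\bigoplus_{j=0}^{n-1}t^{-j}\Lambda_x(j/n).\]
By \S\ref{secMP} it has an $o_n$-basis consisting of the fundamental coweights and the vectors $t^{-n\psi(x)}X_\psi$, for a suitable Chevalley basis over $L$. Hence $M\cong\g_\Z\otimes o_n$. By Lemma \ref{autZ} the scheme $\Aut(M)$ is smooth and affine, and so is its Weil restriction $\mathcal R$ to $o$.

The $\Z/n$-gradings of $o_n$ and $M$ define an action of $\mu_n$ on $\mathcal R$. Its fixed points with values in $B$ are the graded automorphisms of $M\otimes_oB$. Multiplication by $t$ encodes the inclusions and the periodicity of $\Lambda_x$, so these automorphisms form $\mathcal A_x(B)$. The fixed points of a diagonalizable group scheme on a smooth affine scheme are smooth \cite[A.8.10]{CGP}. Thus $\mathcal A_x$ is smooth.

The closure of $G$ in $\mathcal A_x$ is open and closed, since $\mathcal A_x$ is regular. Its $o$-points form the stabilizer in $G(K)$ of $\alpha_x$, which is the stabilizer of $x$. A smooth affine model over a strictly Henselian discrete valuation ring is determined by its integral points \cite[1.7]{BT2}. So this closure is the Bruhat--Tits stabilizer scheme of $x$, whose relative identity component is the parahoric group scheme. In type $E_8$ we have $\Aut(G)=G$, and $G$ is simply connected, so the stabilizer scheme has connected fibres \cite[4.6.32]{BT2}.
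\end{proof}

\appendix
\section{The types $B_n$ and $G_2$ in residue characteristic two}

Let $p=2$ and let $G$ be split. Propositions \ref{MPprop} and \ref{apt} remain valid. For a map $c:\Phi\to\R$ let $\beta_c$ be the norm split by $\mathcal E$ which vanishes at the fundamental coweights and has the value $c(a)$ at $X_a$. Fix a real number $\varepsilon$ with $0<3\varepsilon\leq\nu(2)$.

\begin{proposition}
Theorem \ref{main} fails for the types $B_n$ $(n\geq1)$ and $G_2$.
\end{proposition}

\begin{proof}
\emph{Case 1: type $B_n$.} Let $c$ be $\varepsilon$ on the short roots and $0$ on the long ones. The bracket of two short root vectors lies in $2\g_\Z$, and $c$ is additive for all other brackets. So $\beta_c$ satisfies (\ref{lie}). Its volume is $v+2n\varepsilon>v$.

\emph{Case 2: type $G_2$.} The short roots are $\pm a_1,\pm a_2,\pm a_3$ with $a_1+a_2+a_3=0$. Let $c(\pm a_i)=\pm\varepsilon$, and let $c$ vanish on the long roots. Additivity fails only for the brackets $[X_{a_i},X_{a_j}]$ and $[X_{-a_i},X_{-a_j}]$, where the defect is $\pm3\varepsilon$ and the structure constant is $\pm2$. So $\beta_c$ is a Lie norm, of volume $v$. If it were some $\alpha_x$, then $x$ would lie in the standard apartment by Proposition \ref{apt}, and $c$ would be linear. But $c(a_1)+c(a_2)+c(a_3)=3\varepsilon\neq0$.
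\end{proof}

\end{document}
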